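\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\oF}{\overline{\mathcal F}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\fD}{\mathfrak D}
\newcommand{\irr}{\mathrm{irr}}

\title{Unirational moduli spaces of pointed curves\\ of genus $12$, $13$ and $14$}
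\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the moduli space $\cM_{g,n}$ of $n$-pointed complex curves of genus $g$ is unirational for $g=12$ and $n\le 7$, for $g=13$ and $n\le 6$, and for $g=14$ and $n\le 3$. The main tools are rank three bundles on intersections of two quadrics in $\PP^5$ and pencils on canonical surfaces. We also prove that $\oM_{12,8}$ is rationally connected. No computer calculation is used.
\end{abstract}

\section{Introduction}

Whether the general curve of genus $g$ can be written down with free parameters is a classical question. The answer is positive for $g\le 14$, by work of Severi, Sernesi, Chang--Ran \cite{CR} and Verra \cite{Ve}. In the next two genera, $\oM_{15}$ is rationally connected \cite{BV} and $\oM_{16}$ is uniruled \cite{FV}. For fixed $g\ge4$ the space $\cM_{g,n}$ is of general type when $n$ is large \cite{Lo}, so one asks how many points can be marked before unirationality is lost.

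Keneshlou and Tanturri \cite{KT} proved, by liaison and with computer verifications, that $\cM_{12,n}$ is unirational for $n\le4$ and $\cM_{13,n}$ for $n\le3$. The space $\cM_{14,n}$ is unirational for $n\le 2$ \cite{Ve,BV}. Agostini and Barros \cite{AB} proved that $\oM_{12,7}$, $\oM_{13,4}$ and $\oM_{14,3}$ are uniruled, and that the Kodaira dimension of $\oM_{12,8}$ is at most $\dim\oM_{12,8}-2$. In the other direction, $\oM_{12,10}$ has non-negative Kodaira dimension (see \cite[Table 1]{KT}) and $\oM_{13,9}$ is of general type \cite{FJP}.

\subsection*{Main contributions}

\begin{theorem}\label{main}
The space $\cM_{12,n}$ is unirational for $n\le7$, the space $\cM_{13,n}$ is unirational for $n\le6$, and the space $\cM_{14,n}$ is unirational for $n\le3$.
\end{theorem}

This gives seven new cases, compared with the earlier results in Table \ref{tab}. All the spaces shown to be uniruled in \cite{AB} are unirational, and in genus $13$ we go two points further.

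\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}\toprule
$g$&12&13&14\\ \midrule
unirational by \cite{KT,Ve,BV}&4&3&2\\
uniruled by \cite{AB}&7&4&3\\
unirational by Theorem \ref{main}&7&6&3\\ \bottomrule
\end{tabular}
\caption{the largest $n$ for which each result applies to $\cM_{g,n}$.\label{tab}}
\end{table}

We do not know whether these bounds are optimal. In particular, we have not been able to decide whether $\cM_{12,8}$ is unirational. We prove the following weaker statement.

\begin{theorem}\label{rc}
The space $\oM_{12,8}$ is rationally connected.
\end{theorem}

After the preliminaries of Section \ref{prelim}, we prove Theorem \ref{main} in Section \ref{unirat}. For $g=12,13$ we start from a rational curve on a smooth intersection $X\subset\PP^5$ of two quadrics, and build a rank three bundle on $X$. Two sections of this bundle become dependent along a curve of genus $g$ and degree $g+3$. Asking a prescribed combination of the two sections to vanish at a given point is a linear condition, and this allows us to mark $19-g$ points. For $g=12$ the curves have general moduli. For $g=13$ they only fill a divisor $\fD\subset\cM_{13}$. We then show that the general $6$-pointed curve of genus $13$ moves in a canonically defined pencil, on an intersection of four quadrics in $\PP^6$, and that this pencil has a smooth member in $\fD$. Genus $14$ is a short addition to Verra's construction. Theorem \ref{rc} is proved in Section \ref{secrc}, using the effective cone of the Hilbert square of a K3 surface.

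Several ingredients come from earlier work. Degeneracy loci were used to parametrise curves in \cite{CR}. The relation between curves of genus $12$ and degree $15$ and rank three Ulrich bundles on $X$ is due to Cho, Kim and Lee \cite{CKL}. Our $\fD$ is a component of the divisor $\fD_{13}$ of Farkas, Jensen and Payne \cite{FJP}. The idea of joining a general curve to a unirational divisor by a pencil on an intersection of four quadrics is that of Bruno and Verra \cite{BV} in genus $15$; the singular members of their pencils are studied in \cite{FV}. The pencils on K3 surfaces in Section \ref{secrc} are those of \cite{AB}.

\section{Preliminaries}\label{prelim}

We work over $\CC$. A sheaf is \emph{acyclic} if all its cohomology groups, including $H^0$, vanish. We refer to \cite{ACG} for divisor classes on $\oM_{g,n}$ and to \cite{Se} for deformation theory.

\subsection{Deformations of curves}\label{defs}

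Let $C\subset\PP^r$ be a locally complete intersection curve, possibly non-reduced, with normal bundle $N_C$. By the Euler sequence, $H^1(T_{\PP^r}|_C)$ is dual to the kernel of the Petri map
\[
H^0(\cO_{\PP^r}(1))\otimes H^0(\omega_C(-1))\longrightarrow H^0(\omega_C).
\]
Suppose that it vanishes. The exact sequence $T_{\PP^r}|_C\to N_C\to T^1_C\to0$ then shows that $H^0(N_C)\to H^0(T^1_C)$ is surjective. If moreover $C$ is nodal, then $H^1(N_C)=0$ and the Hilbert scheme maps smoothly to the deformation space of $C$. In particular, $C$ is smoothable in $\PP^r$.

\subsection{Spinor bundles}\label{spinor}

A smooth quadric $G\subset\PP^5$ is a Grassmannian $\mathrm{Gr}(2,4)$ in two ways. Let $\cF$ and $\oF$ be the two universal quotient bundles. They have rank two and determinant $\cO(1)$, they have no intermediate cohomology, and they fit in an exact sequence (see \cite{Ot})
\begin{equation}\label{taut}
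0\to\oF(-1)\to\cO^4\to\cF\to0 .
\end{equation}
Let $X\subset G$ be a smooth quadric section, so that $\Pic X=\mathbb Z\,\cO_X(1)$ and $\omega_X=\cO_X(-2)$. We keep the same notation for the restrictions to $X$. On $X$ we have $H^1(\cF(k))=H^2(\cF(k))=0$ for all $k$, the bundles $\cF(-1)=\cF^\vee$ and $\cF(-2)$ are acyclic, $h^0(\cF)=4$, $h^0(\cF(1))=20$, and $c_2(\cF)$ has degree $2$. In particular, $\cF$ is stable on $X$. It determines $G$, which is the Grassmannian of two-dimensional quotients of $H^0(X,\cF)$. Finally, \eqref{taut} and Serre duality give
\begin{equation}\label{extF}
H^2(X,\cF\otimes\cF^\vee)\cong\Hom(\oF,\cF(-1))^\vee=0 .
\end{equation}

\section{On the unirationality of $\cM_{g,n}$}\label{unirat}

\subsection{Curves on the intersection of two quadrics}\label{twoq}

Throughout this subsection
\[
g\in\{12,13\},\qquad m=g-7\in\{5,6\},\qquad n=19-g=12-m.
\]
The space of morphisms $f\colon\PP^1\to G$ of degree $m$ is irreducible and rational, of dimension $4m+4$ \cite{St}. We write $\Gamma=f(\PP^1)$. When $\Gamma$ is smooth, a section $e\in H^0(\omega_\Gamma\otimes\cF)$ and a quadratic form $q$ vanishing on $\Gamma$ define maps
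\[
e\wedge\colon H^0(G,\cF)\to H^0(\omega_\Gamma(1)),\qquad
dq\colon H^0(\omega_\Gamma\otimes T_{\PP^5}(-1))\to H^0(\omega_\Gamma(1)).
\]

\begin{lemma}\label{gamma}
For general $f$, $e$ and $q$ the following hold.
\begin{enumerate}
\item[(i)] The curve $\Gamma$ is smooth, non-degenerate, $2$-normal and scheme-theoretically cut out by quadrics, and $\cF|_\Gamma$ is ample.
\item[(ii)] The section $e$ vanishes nowhere, the map $e\wedge$ is injective, and the images of $e\wedge$ and $dq$ span $H^0(\omega_\Gamma(1))$.
\item[(iii)] The restriction $H^0(G,\cF(1))\to H^0(\cF(1)|_\Gamma)$ is surjective, so its kernel has dimension $18-3m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (i) is open. Where it holds, the pairs $(e,q)$ form a vector bundle, on which (ii) is open. So one example suffices for both. Take the morphism given by the surjection
\[
\begin{pmatrix}1&t&t^2&0\\0&1&-t&t^{m-2}\end{pmatrix}\colon\ \cO_{\PP^1}^4\longrightarrow\cO_{\PP^1}(2)\oplus\cO_{\PP^1}(m-2)=f^*\cF .
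\]
Up to non-zero constants, its Pl\"ucker coordinates are $x_i=t^i$ for $i=0,1,2,m-2,m-1,m$. For $m=5$ this is a rational normal curve. For $m=6$ it is a smooth curve, which is $2$-normal because each of $0,\dots,12$ is a sum of two of the exponents. It lies on the quadrics
\[
x_0x_2-x_1^2,\quad x_0x_4-x_2^2,\quad x_0x_5-x_1x_4,\quad x_0x_6-x_1x_5
\]
and on their images under $x_i\mapsto x_{6-i}$. These quadrics define $\Gamma$ on the charts $x_0\ne0$ and $x_6\neq0$, and have no common zero with $x_0=x_6=0$. This proves (i).

The section $e=(1,-t^{m-5})$ of $\omega_\Gamma\otimes\cF=\cO_{\PP^1}\oplus\cO_{\PP^1}(m-4)$ vanishes nowhere. Its wedge products with the four columns are
\[
1,\ 1+t,\ t^2-t,\ t^3\quad(m=5),\qquad\qquad t,\ 1+t^2,\ t^3-t,\ t^4\quad(m=6).
\]
They are independent, and for $m=5$ they span $H^0(\omega_\Gamma(1))$. For $m=6$, view $T_{\PP^5}(-1)$ as $\cO^6/\cO(-1)$. Then
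\[
\nu=(0,0,0,1,t,t^2)\,dt\equiv-(t^{-4},t^{-3},t^{-2},0,0,0)\,dt
\]
is a global section of $\omega_\Gamma\otimes T_{\PP^5}(-1)$. For $q=x_0x_4-x_2^2$ the form $dq(\nu)$ corresponds to the polynomial $1$, which completes the four quartics to a basis. This proves (ii).

By \eqref{taut}, the cokernel in (iii) is that of the map
\[
H^0(\oF|_\Gamma)\to H^1(\cI_\Gamma(1))^4,\qquad s\mapsto(s\wedge s_1,\dots,s\wedge s_4),
\]
where $s_1,\dots,s_4$ is a basis of $H^0(G,\oF)$. For $m=5$ the target is zero. For $m=6$, let $\mu\colon H^0(\cO_{\PP^1}(6))\to H^1(\cI_\Gamma(1))\cong\CC$ be the quotient map. The form $\mu(uv)$ on $H^0(\cO_{\PP^1}(3))$ is non-degenerate in the example, where $\mu$ is the coefficient of $t^3$, and hence for general $f$. For general $f$ we also have $\oF|_\Gamma\cong\cO_{\PP^1}(3)^2$. So the skew form $\mu(s\wedge s')$ on $H^0(\oF|_\Gamma)$ is non-degenerate. The $s_i$ remain independent on the non-degenerate curve $\Gamma$, and (iii) follows.
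\end{proof}

Fix general data as in the lemma, and put $Q=\{q=0\}$ and $X=G\cap Q$. The quadric $Q$ is smooth, because $\Gamma$ lies on a smooth quadric. The threefold $X$ is smooth by Bertini's theorem and because a general section of the globally generated rank three bundle $N^\vee_{\Gamma/G}(2)$ vanishes nowhere. From now on ideal sheaves are taken in $X$. Since $\cF(-2)$ is acyclic, $\Ext^1(\cI_\Gamma(2),\cF)=H^0(\omega_\Gamma\otimes\cF)$. Thus $e$ defines an extension
\begin{equation}\label{E}
0\to\cF\to E\to\cI_\Gamma(2)\to0 .
\end{equation}
As $e$ vanishes nowhere, $E$ is a vector bundle, of rank three and determinant $\cO_X(3)$.

\begin{lemma}\label{bundle}
The bundle $E$ has the following properties.
\begin{enumerate}
\item[(i)] It is globally generated, $h^0(E)=22-2m=2(n-1)$, and $H^1(E)=0$.
\item[(ii)] $E(-2)$ is acyclic, $H^0(E(-1))=H^1(E(-3))=0$, and $h^1(E(-1))=m-5$.
\item[(iii)] $\Hom(E,\cO_X(1))=0$ and $\Ext^1(E,E(-2))=0$.
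\item[(iv)] $H^1(T_Q\otimes E(-3))=0$ and $H^2(T_Q(-3)|_X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from \eqref{E}, Lemma \ref{gamma}(i) and Section \ref{spinor}. Note that $\cI_\Gamma$ is acyclic and that $h^0(\cI_\Gamma(2))=18-2m$.

(iii) The space $\Hom(E,\cO(1))$ is the kernel of $\Hom(\cF,\cO(1))\to\Ext^1(\cI_\Gamma(2),\cO(1))$, which is the injective map $e\wedge$. For the second statement we show that $\Ext^1(E,\cF(-2))$ and $\Ext^1(E,\cI_\Gamma)$ vanish. The first is dual to $H^2(E\otimes\cF^\vee)$, which is zero by \eqref{extF} and because $H^2(\cI_\Gamma\otimes\cF(1))=H^1(\cF(1)|_\Gamma)=0$. The second equals $\Hom(E,\cO_\Gamma)$, since $E^\vee$ is acyclic by (ii). As $\cF|_\Gamma$ is ample, this is $\Hom(\cI_\Gamma(2),\cO_\Gamma)\subset H^0(N_{\Gamma/\PP^5}(-2))$. Now $N_{\Gamma/\PP^5}$ has rank $4$ and degree $6m-2$, and is a quotient of the normal bundle $\cO_{\PP^1}(m+2)^{m-1}$ of the rational normal curve. So its summands have degree at most $3m-8<2m$, and the last space is zero.

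(iv) Put $M=\Omega_{\PP^5}(1)|_X$ and $N=\Omega_Q(1)|_X$. The form $q$ identifies $N$ with $N^\vee=T_Q(-1)|_X$. We have exact sequences
\[
0\to M\to\cO_X^6\to\cO_X(1)\to0,\qquad 0\to\cO_X(-1)\xrightarrow{\,dq\,}M\to N\to0 .
\]
Hence $M$ and $N$ are acyclic, and by Serre duality so is $N(-2)=T_Q(-3)|_X$. By (ii) and the first sequence, $H^1(M\otimes E(-2))=0$. It therefore suffices to show that
\[
dq\colon H^2(E(-3))\to H^2(M\otimes E(-2))
\]
is injective. By \eqref{E}, the source is the subspace of $H^2(\cI_\Gamma(-1))=H^0(\omega_\Gamma(1))^\vee$ which annihilates the image of $e\wedge$. An element of the kernel maps to zero in $H^2(M\otimes\cI_\Gamma)=H^1(M|_\Gamma)$, so it also annihilates the image of $dq$. It is zero by Lemma \ref{gamma}(ii).
\end{proof}

Since $E$ is globally generated, a general two-dimensional subspace $U\subset H^0(E)$ drops rank along a smooth curve $C$, and has rank at least one everywhere. We get an exact sequence
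\begin{equation}\label{C}
0\to U\otimes\cO_X\to E\to\cI_C(3)\to0 .
\end{equation}

\begin{lemma}\label{curve}
The curve $C$ is connected, non-degenerate, linearly normal and $3$-normal, of genus $g$ and degree $g+3$. Moreover $h^0(\cI_C(2))=0$, $h^1(\cI_C(2))=g-12$, and
\[
H^1(N_{C/X})=H^1(T_Q\otimes\cI_C)=H^1(T_{\PP^5}|_C)=0 .
\]
\end{lemma}

\begin{proof}
The degree of $C$ is $\deg c_2(E)=2+8+m=g+3$. By \eqref{C} and Lemma \ref{bundle}, $H^1(\cI_C(k))=0$ for $k=0,1,3$, the values of $h^0$ and $h^1$ of $\cI_C(2)$ are as stated, and $H^1(T_Q\otimes\cI_C)=0$. Also $\chi(\cI_C(1))=2$, so $\chi(\cO_C(1))=4$ and the genus is $g$.

As $\det N_{C/X}=\omega_C(2)$, the dual of $H^1(N_{C/X})$ is
\[
H^0(N_{C/X}(-2))=\Hom(\cI_C(3),\cO_C(1))\subset\Hom(E,\cO_C(1)).
\]
The last space is zero because $\Hom(E,\cO_X(1))$ and $\Ext^1(E,\cI_C(1))$ are. For the latter, use \eqref{C} together with $\Ext^1(E,E(-2))=0$ and $\Ext^2(E,\cO_X(-2))=H^1(E)^\vee=0$.

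Since $q$ is non-degenerate, $dq$ maps $H^0(T_{\PP^5}|_X)=\mathfrak{sl}_6$ onto $H^0(\cO_X(2))$. Hence $h^0(T_Q|_C)\le h^0(T_Q|_X)=35-19=16$. But $\chi(T_Q|_C)=4(g+3)+4(1-g)=16$, so $H^1(T_Q|_C)=0$. As $\cO_C(2)$ is non-special, $H^1(T_{\PP^5}|_C)=0$ as well.
\end{proof}

Intersections of two quadrics depend on $38$ parameters. By the lemma, the flag Hilbert scheme of pairs $C\subset X$ is smooth of dimension $38+2\deg C=2g+44$ at the points just constructed. Let $\cZ_g$ be the component containing them. As $C$ determines $X$, we also regard $\cZ_g$ as a family of curves in $\PP^5$.

\begin{proposition}\label{moduli}
Up to projectivities, the construction yields the general point of $\cZ_g$. The image of $\cZ_g$ in $\cM_g$ has dimension $2g+9$.
\end{proposition}

\begin{proof}
Let $G$ vary too. The data $(G,\cF,\Gamma,X,[e],U)$ depend on
\[
20+(4m+1)+(18-2m)+(m-3)+2(20-2m)=76-m
\]
parameters. We bound the local dimension of a fibre of the map to $\cZ_g$. Since $E^\vee$ is acyclic, \eqref{C} is the universal extension of $\cI_C(3)$ by a trivial bundle, so $(C,X)$ determines $(E,U)$. A point of the fibre is then determined by a quadric $G'\supset X$, one of its two bundles $\cF'$, and a point of $\PP\Hom(\cF',E)$. For $(G',\cF')$ near $(G,\cF)$, Lemma \ref{gamma}(iii) and semicontinuity give
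\[
\dim\Hom(\cF',E)\le\dim\Hom(\cF',\cF)+18-3m .
\]
By Section \ref{spinor}, the first term on the right is $1$ if $G'=G$ and $0$ otherwise. As $G'$ moves in a pencil, the fibre has local dimension at most $18-3m$. So the image has dimension at least $58+2m=2g+44$.

A tangent vector to $\cZ_g$ with zero Kodaira--Spencer class is given by some $v\in H^0(T_{\PP^5}|_C)$. Since $q$ deforms with the curve, $dq(v)\in H^0(\cO_C(2))$ is the restriction of a quadratic form. After subtracting an element of $\mathfrak{sl}_6$ we may thus assume that $v\in H^0(T_Q|_C)$. By Lemma \ref{curve}, $v$ then lifts to $H^0(T_Q|_X)\subset\mathfrak{sl}_6$. So the general fibre of $\cZ_g\dashrightarrow\cM_g$ has dimension $35$.
\end{proof}

Thus $\cZ_{12}$ dominates $\cM_{12}$, while $\cZ_{13}$ dominates an irreducible divisor of $\cM_{13}$, which we call $\fD$. We now mark the points.

\begin{proposition}\label{points}
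There is a family of $n$-pointed curves over a rational variety $\cK$ which contains, up to isomorphism, the general curve of $\cZ_g$ with $n=19-g$ general points on it.
\end{proposition}

\begin{proof}
Let $P$ be the variety of general triples $(f,e,X)$, for fixed $G$. Let $P_n$ be the irreducible variety obtained by adding points $x_1,\dots,x_n\in X$ and scalars $\tau_1,\dots,\tau_n$. As $h^0(X,\cI_\Gamma(2))=18-2m\ge n$, general points $x_i\in X$ impose independent conditions on the quadric sections of $G$ containing $\Gamma$. We may therefore choose first $(f,e)$, the $\tau_i$ and general points $x_i\in G$, and then $X$ in a linear system. So $P_n$ is rational.

After shrinking $P$, the bundles $E$ form a family, and the pairs $(s_0,s_1)\in H^0(E)^2$ form a vector bundle $\mathcal V\to P$ of rank $4n-4$. Over a dense open subset of $P_n$, which we take invariant under permutation of the indices, the solutions of the linear equations
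\[
s_0(x_i)+\tau_is_1(x_i)=0,\qquad i=1,\dots,n,
\]
form a vector bundle $\cK$ of rank at least $(4n-4)-3n=n-4>0$. It is a rational variety, and
\begin{equation}\label{dimK}
\dim\cK\ge\dim P+4n+(n-4)=\dim\mathcal V+n .
\end{equation}
We must exclude that $\cK$ consists only of degenerate pairs. We do so by showing that the fibre of $\cK\to\mathcal V$ has dimension at most $n$ at a general point of $\cK$.

Two independent sections of $E$ are independent at the general point of $X$. Otherwise they would lie in a subsheaf $\cO_X(k)\subset E$ with $k\geq1$, whereas $H^0(E(-1))=0$. Hence a general point imposes at least $\min(2,\dim W)$ conditions on any subspace $W\subset H^0(E)$. As $h^0(E)=2(n-1)$, no non-zero section vanishes at $n-1$ general points.

Now take a general point of $\cK$. The sections $s_0,s_1$ are independent: if both were multiples of $s\neq0$, then $s$ would vanish at all but at most one of the $x_i$. Since $\cK$ is irreducible and symmetric, a property which holds generically for one index $i$ holds for all of them. It follows that $s_0$ and $s_1$ do not both vanish at $x_i$, so $\tau_i$ is determined by $x_i$. Next, consider
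\[
0\ne s_0\wedge s_1\in H^0(\textstyle\bigwedge^2E)=\Hom(E,\cO_X(3)).
\]
By Lemma \ref{bundle}(iii), the divisorial part of its zero scheme is empty or a hyperplane section. It cannot contain $n\ge6$ general points of $X$, so by symmetry it contains none of the $x_i$. Hence the zero scheme has dimension at most one at each $x_i$, which gives the bound on the fibre.

By \eqref{dimK}, the map $\cK\to\mathcal V$ is dominant. Its fibre over a general pair $(s_0,s_1)$, with degeneracy curve $C$, has dimension $n$ and injects into $C^n$, so it is dense there.
\end{proof}

\subsection{$\cM_{12,n}$}

\begin{theorem}\label{g12}
The space $\cM_{12,n}$ is unirational for $n\le7$.
\end{theorem}

\begin{proof}
For $g=12$ the rational variety $\cK$ dominates $\cM_{12,7}$, by Propositions \ref{moduli} and \ref{points}. For smaller $n$, forget points.
\end{proof}

\subsection{$\cM_{13,n}$}

For $g=13$ the variety $\cK$ dominates the preimage of $\fD$ in $\cM_{13,6}$. We gain the missing parameter from a pencil.

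\subsubsection{The pencil of a $6$-pointed curve}

\begin{proposition}\label{surface}
Let $C$ be a general curve of genus $13$ and $D$ a general effective divisor of degree $6$ on it. Then $\omega_C(-D)$ embeds $C$ in $\PP^6$. The image lies on exactly four independent quadrics, and they cut out a smooth surface $S$.
\end{proposition}

\begin{proof}
The pairs $(C,D)$ with $h^0(D)=1$ form an irreducible family. There are always at least $28-24=4$ quadrics, so the assertion is an open condition on this family. We find an example by smoothing a union of lines.

Choose distinct $a_1,\dots,a_7\in\CC$, and let $S_0\subset\PP^6$ be given by
\[
\sum_{i=1}^7\frac{a_i^k\,x_i^2}{\prod_{j\ne i}(a_i-a_j)}=0,\qquad k=0,1,2,3 .
\]
These equations say that $x_i^2=h(a_i)$ for some polynomial $h$ of degree at most $2$. At most two coordinates vanish at any point of $S_0$, so $S_0$ is a smooth surface by the Vandermonde determinant. For $I\subset\{1,\dots,6\}$ it contains the line
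\[
\ell_I:\quad x_i=\epsilon_i(t-a_i),\qquad\text{where $\epsilon_i=-1$ for $i\in I$ and $\epsilon_i=1$ otherwise.}
\]
Two of these $64$ lines can meet only at a common value $t=a_i$. So $\ell_I$ meets $\ell_J$ exactly when $I$ and $J$ differ by one element or are complementary, and no three of the lines are concurrent. We name the lines by their index sets. Let $Y$ be the union of
\[
\emptyset,\ 1,\ 12,\ 123,\ 1234,\ 12345,\ 123456,\ 23456,\ 3456,\ 456,\ 56,\ 6 .
\]
Each of them meets its two neighbours in this cyclic list and its complement, and no other. So $Y$ is a connected nodal curve of degree $12$ and genus $7$. It spans $\PP^6$, as one sees at $t=\infty$. By Riemann--Roch, $\omega_Y(-1)$ has a non-zero section. It has degree zero on each line, so it is trivial. Hence $h^0(\cO_Y(1))=7$ and $H^1(T_{\PP^6}|_Y)=0$.

Add to $Y$, in this order, the lines
\[
2,\ 23,\ 3,\ 234,\ 34,\ 4 .
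\]
Each meets the preceding curve in exactly two points, so we obtain a nodal curve $C_0$ of degree $18$ and genus $13$. On a line $\ell$, the sheaf $\cO_\ell(-1)$ is acyclic and $H^1(T_{\PP^6}|_\ell(-2))=0$. Therefore $h^0(\cO_{C_0}(1))=7$ and $H^1(T_{\PP^6}|_{C_0})=0$.

Consider a quadric containing $C_0$. It contains any of the $64$ lines which meets three lines already in it. So it contains, successively, $13$, $24$, $134$, $124$, $14$, and thus all the $16$ lines $I\subset\{1,2,3,4\}$. It also contains their complements $I^c$. For $I=\emptyset,1,12,123,1234$ these are in $Y$. For
\[
I=2,\ 23,\ 3,\ 234,\ 34,\ 4,\ 13,\ 24,\ 134,\ 124,\ 14,
\]
in this order, $I^c$ meets $I$ and at least two complements already obtained. With $12345$, this makes $33$ lines on the quadric. As $S_0$ is irreducible of degree $16$, the quadric contains $S_0$.

By Section \ref{defs}, $C_0$ deforms to a smooth curve $C$. By semicontinuity $C$ is non-degenerate, $h^0(\cO_C(1))=7$, and $C$ lies on exactly four quadrics, which cut out a smooth surface. Riemann--Roch gives $\cO_C(1)=\omega_C(-D)$ with $\deg D=6$ and $h^0(D)=1$.
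\end{proof}

Let $\mathcal U\subset\cM_{13,6}$ be the open set where $D=p_1+\dots+p_6$ has $h^0(D)=1$ and satisfies the conclusion of the proposition. For a point of $\mathcal U$ we have $\omega_S=\cO_S(1)$, so $\cO_C(C)=\cO_C(D)$. Since $S$ is regular, $R=|C|$ is a pencil with base scheme $D$. The cohomology of the twisted ideal sheaf of a member depends only on its class on $S$. So every member $C'$ is non-degenerate and linearly normal, and lies only on the quadrics containing $S$. In particular $C'$ determines $S$ and $R$. If $C'$ is smooth, then $(C',p_1,\dots,p_6)$ lies in $\mathcal U$ and has the same associated pencil.

\subsubsection{Intersection numbers}

We want to show that $R$ meets $\fD$. The pencil has base points and need not lie in a very ample system, so its singular members require some care.

Let $\overline\fD\equiv a\lambda-b\delta_0-\dots$ on the stack $\oM_{13}$. Here $a,b$ are integers, and $a>0$ as for every non-zero effective divisor of $\cM_{13}$. For an open subset $\cH$ of a Hilbert scheme of curves of genus $13$, let $\fD_\cH$ be the closure in $\cH$ of the locus of smooth curves belonging to $\fD$.

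\begin{lemma}\label{nodal}
Let $S\subset\PP^r$ be a smooth complete intersection surface with $\omega_S=\cO_S(1)$. Let $R$ be a pencil on $S$ containing a smooth connected curve $C$ of genus $13$, whose base scheme is finite, reduced and non-empty. Assume that $H^1(N_{C'})=H^1(T_{\PP^r}|_{C'})=0$ for all $C'\in R$. Then $R$ has a smooth irreducible neighbourhood $\cH$ in the Hilbert scheme, whose locus of smooth curves maps smoothly to the stack $\cM_{13}$, and
\[
\fD_\cH\cdot R=a\bigl(\chi(\cO_S)+12\bigr)-b\bigl(12\chi(\cO_S)-K_S^2+C^2+48\bigr).
\]
\end{lemma}

\begin{proof}
Consider the following open conditions on a curve $C'\subset\PP^r$:
\begin{itemize}
\item it is locally a plane curve, it has a smooth point, and $h^0(\cO_{C'})=1$;
\item $H^1(N_{C'})=H^1(T_{\PP^r}|_{C'})=0$;
\item at each singular point, $H^0(\omega_{C'})$ generates $\omega_{C'}$ and $H^0(N_{C'})$ generates $T^1_{C'}$.
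\end{itemize}
The members of $R$ satisfy them. Indeed, $H^1(\cO_S(-C))=0$, and each member $C'$ is smooth at the base points. The pencil gives a section $s$ of $\cO_{C'}(C')\subset N_{C'}$ vanishing only at those points. This section generates $T^1_{C'}$, and its products with linear forms generate $\omega_{C'}$ away from the base points. Let $\cH$ be the component containing $R$ of the smooth open set so defined.

We claim that the non-nodal curves have codimension at least two in $\cH$. Let $\Sigma\subset\cH$ be an irreducible subvariety of such curves, and let $C'\in\Sigma$ be general. Let $x\in C'$ be a point of multiplicity at least $\mu\ge2$, with local equation $F(u,v)$, maximal ideal $\mathfrak m$ and Tjurina ideal $J=(F,F_u,F_v)$. By generic smoothness, $x$ deforms along every tangent direction to $\Sigma$ as a point of multiplicity at least $\mu$. So the tangent space to $\Sigma$ lies in the kernel of
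\begin{equation}\label{jet}
H^0(N_{C'})\twoheadrightarrow H^0(T^1_{C'})\to\CC\{u,v\}/(J+\mathfrak m^\mu),
\end{equation}
and it suffices to choose $x$ and $\mu$ so that this map has rank at least two.

If $C'$ is reduced, take a singular point $x$ which is not a node, and $\mu=2$. Then \eqref{jet} is surjective, and its target has dimension at least two. If $C'$ is not reduced, the first condition above shows that some multiple component meets another component. Take a point $x$ of their intersection, and let $\mu$ be its multiplicity. Write $F=hF_{\rm red}$. Then $1\le\operatorname{ord}_xh\le\mu-2$ and $J\subset\mathfrak m^{\mu-1}$. At the smooth points of $C'_{\rm red}$ we have $J=(h)$. So the class of $h$ in $T^1_{C'}$ is supported at $x$ and extends by zero to a global section. The image of \eqref{jet} thus contains $h$ and a unit, which are independent modulo $\mathfrak m^{\mu-1}$. This proves the claim.

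By Section \ref{defs}, the curves with two or more nodes also have codimension two. A reducible curve with a single node is not in $\cH$, because the node is a base point of the dualising sheaf. So the open set $\cH_0$ of irreducible curves with at most one node has complement of codimension at least two, and it maps smoothly to the stack $\oM_{13}$.

The classes $\lambda$ and $\kappa$ are defined on all of $\cH$, and on $\cH_0$ we have $\delta_0=12\lambda-\kappa$. Hence $\fD_\cH\equiv a\lambda-b(12\lambda-\kappa)$ on $\cH$. The family over $R$ is the blow-up of $S$ at $C^2$ points, which gives $\lambda\cdot R=\chi(\cO_S)+12$ and $\kappa\cdot R=K_S^2-C^2+96$.
\end{proof}

The next lemma allows us to check the hypothesis on the normal bundle on a single member.

\begin{lemma}\label{constant}
Let $S$ be as above, and suppose that it lies in a smooth variety $X\subset\PP^r$ with $N_{S/X}=\cO_S(k)^c$, $k\geq2$. Let $C\subset S$ be a non-degenerate, linearly normal and $k$-normal curve with $H^1(\cO_C(k))=0$. Then $h^1(N_{C'/X})$ is the same for all $C'\in|C|$.
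\end{lemma}

\begin{proof}
The hypotheses say that $\cO_S(C)$ and $\cO_S(k)(-C)$ have no $H^1$ and no $H^2$, so they hold for every $C'$. Consider
\[
H^0(N_{S/X})\to H^0(N_{S/X}|_{C'})\to H^1(\cO_{C'}(C'))\to H^2(\cO_S).
\]
The first map is surjective, the last is bijective, and the middle one has cokernel $H^1(N_{C'/X})$. The composite sends a first-order deformation of $S$ to the obstruction to extending the line bundle $\cO_S(C)$. It therefore does not depend on $C'$.
\end{proof}

We do not know $a$ and $b$, but a pencil contained in $\fD$ gives the estimate that we need.

\begin{proposition}\label{slope}
We have $19a-128b\ge-1$. Consequently $20a-134b>0$.
\end{proposition}

\begin{proof}
Let $C\subset X$ be a general point of $\cZ_{13}$. By \eqref{C} the sheaf $\cI_C(3)$ is globally generated, so $C$ lies on a smooth cubic section $S'$ of $X$. We have $\omega_{S'}=\cO_{S'}(1)$, $\chi(\cO_{S'})=7$, $K_{S'}^2=12$ and $C^2=8$. The dual of \eqref{C} shows that $\cO_C(C)=\omega_C(-1)$ is generated by its two sections. So $|C|$ is a base point free net on $S'$. Let $R'\subset|C|$ be a general pencil through $C$. Its base scheme $D'$ consists of eight distinct points.

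We check the hypotheses of Lemma \ref{nodal}. By Lemmas \ref{curve} and \ref{constant}, $H^1(N_{C'/X})=0$ for all $C'\in R'$. Also $H^1(\cO_{C'}(2))=H^2(\cO_{S'}(2)(-C))=0$, so $H^1(N_{C'})=0$. By the base point free pencil trick, the kernel of the Petri map of $C'$ is $H^0(\cO_{C'}(1)(-D'))$. As $C'$ is non-degenerate and linearly normal, this is the space of linear forms vanishing on $D'$. It does not depend on $C'$, and it is zero for $C$ by Lemma \ref{curve}. We obtain a neighbourhood $\cH'$ of $R'$, of dimension $\chi(N_C)=72$, with
\[
\fD_{\cH'}\cdot R'=19a-128b .
\]

Near $R'$, the restriction maps $H^0(\cO_{\PP^5}(2))\to H^0(\cO_{C'}(2))$ form a map $\rho$ of vector bundles of ranks $21$ and $20$. The family over $R'$ is a divisor in $S'\times R'$ with ideal sheaf $\cO_{S'}(-C)\boxtimes\cO_{R'}(-1)$. By Lemma \ref{curve},
\[
\ker(\rho|_{R'})=\cO_{R'}^2,\qquad\coker(\rho|_{R'})=H^1(\cO_{S'}(2)(-C))\otimes\cO_{R'}(-1)=\cO_{R'}(-1).
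\]
So the degeneracy scheme of $\rho$ is defined, locally along $R'$, by two equations. Their differential at $C'$ is the composite
\[
H^0(N_{C'})\to H^0(N_{X/\PP^5}|_{C'})=\Hom(\ker\rho_{C'},H^0(\cO_{C'}(2)))\to\Hom(\ker\rho_{C'},\coker\rho_{C'}),
\]
which is surjective because $H^1(N_{C'/X})=0$. Hence the degeneracy scheme is smooth of dimension $70$ along $R'$, and its conormal bundle restricts to $\cO_{R'}(1)^2$. By dimension, it coincides with $\cZ_{13}$ near $R'$.

The divisor $\fD_{\cH'}$ contains $\cZ_{13}$. It is smooth at $C$, because $C$ is a general point of $\fD$ and the moduli map is smooth. Its equation therefore gives a non-zero map $\cO(-\fD_{\cH'})|_{R'}\to\cO_{R'}(1)^2$, and the first inequality follows.

Suppose that $20a\le134b$. Then $b\ge1$ and $-1\le19a-128b\le-\frac7{10}b$, so $b=1$ and $a\le6$. This gives $19a-128b\le-14$, a contradiction.
\end{proof}

\subsubsection{The unirationality of $\cM_{13,6}$}

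\begin{theorem}\label{g13}
The space $\cM_{13,n}$ is unirational for $n\le6$.
\end{theorem}

\begin{proof}
Let $R$ be the pencil associated with a point $(C,p_1,\dots,p_6)$ of $\mathcal U$. For $C'\in R$, the space $H^0(\omega_{C'}(-1))=H^0(\cO_{C'}(C'))$ is spanned by one section, which vanishes only on $D$. So the Petri map of $C'$ is injective. In particular $H^1(N_C)=0$, and Lemma \ref{constant} with $X=\PP^6$ gives $H^1(N_{C'})=0$ for all $C'\in R$. We have $\chi(\cO_S)=8$, $K_S^2=16$ and $C^2=6$. Lemma \ref{nodal} and Proposition \ref{slope} yield
\[
\fD_\cH\cdot R=20a-134b>0 .
\]
The pencils of this kind contained in $\cH$ cover a dense subset of $\cH$ and are pairwise disjoint. So the general one avoids any given subset of codimension two, such as the locus of singular curves in $\fD_\cH$. Hence the general pencil has a smooth member belonging to $\fD$.

It follows that the preimage $\mathcal U_\fD$ of $\fD$ in $\mathcal U$ is not empty, and that the pencils associated with its points cover a dense subset of $\cM_{13,6}$. Now $\mathcal U_\fD$ is irreducible, and it is dominated by an open subset of the rational variety $\cK$ of Proposition \ref{points}. Over this open subset the pencils $\PP H^0(\cO_S(C))$ form the projectivisation of a vector bundle. This is a rational variety dominating $\cM_{13,6}$.
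\end{proof}

\subsection{$\cM_{14,n}$}

We use the following results of Verra \cite{Ve}. The Hilbert scheme of smooth non-special curves $B\subset\PP^6$ of genus $8$ and degree $14$ is unirational. For general $B$, the space $W$ of quadrics containing $B$ has dimension $7$. A general $V\in\mathrm{Gr}(5,W)$ cuts out a nodal complete intersection $B\cup C_V$, where $C_V$ is smooth and irreducible of genus $14$. The curves $C_V$ dominate $\cM_{14}$.

The proof below adapts the classical use of tangent lines in parametrising cubic hypersurfaces.

\begin{theorem}\label{g14}
The space $\cM_{14,n}$ is unirational for $n\le3$.
\end{theorem}

\begin{proof}
Fix a general $B$. Let $\Theta_k$ be the variety of tuples $(V,p_1,\dots,p_k)$ with $V$ as above and $p_i\in C_V\smallsetminus B$. It is irreducible of dimension $10+k$. No quadric in $W\smallsetminus V$ contains $C_V$, so $V$ is the space of quadrics in $W$ through two general points of $C_V$. Hence $\Theta_2\to\PP^6\times\PP^6$ is birational.

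Let $(V,p,r)\in\Theta_2$ be general. Let $\ell$ be the tangent line to $C_V$ at $r$, and let $W_p\subset W$ be the six-dimensional space of quadrics through $p$. Since $\ell\not\subset B\cup C_V$, the space $V$ cuts on $\ell$ the single divisor $2r$. The quadrics in $W_p\smallsetminus V$ do not vanish at $r$. So $W_p$ cuts on $\ell$ a base point free pencil of degree two, whose involution $\iota$ fixes $r$.

For $x\in\ell$, let $V_x\subset W_p$ be the five-dimensional space of quadrics through $x$. They also pass through $\iota(x)$. Since $V_r=V$, for general $x$ we get a point
\[
(V_x,p,x,\iota(x))\in\Theta_3 .
\]
This point determines $p$, $x$, $\ell$ and $\iota$, and so determines $r$ up to two choices. The triples $(p,r,x)$ depend on $13$ parameters, so they dominate $\Theta_3$. As $B$ varies, the tuples $(B,p,r,x)$ form a Zariski locally trivial $\PP^1$-bundle over an open subset of the product of the Hilbert scheme with $\PP^6\times\PP^6$. This is a unirational variety dominating $\cM_{14,3}$.
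\end{proof}

Theorems \ref{g12}, \ref{g13} and \ref{g14} together give Theorem \ref{main}.

\section{On the rational connectedness of $\oM_{12,8}$}\label{secrc}

\subsection{An inequality for effective divisors}

We use two facts on K3 surfaces. The general curve of genus $11$ is a hyperplane section of a general polarised K3 surface $(T,H)$ of degree $20$ \cite{MM}. If $\Pic T=\mathbb ZH$, the pseudoeffective cone of the Hilbert square $T^{[2]}$ is spanned by $\epsilon$ and $6H-19\epsilon$, where $2\epsilon$ is the class of the divisor of non-reduced subschemes. The second fact follows from \cite[Proposition 13.1]{BM}, see \cite[Theorem 5.1]{No}, because $(19,6)$ is the minimal solution of $x^2-10y^2=1$.

We write divisor classes on $\oM_{12,8}$ in the standard basis as
\[
a\lambda+\sum_{i=1}^8c_i\psi_i-b\,\delta_\irr-b_1\delta_{1,\emptyset}-\dots,
\]
and we put $c=\sum c_i$ and $\tau=12a-82b+c$.

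\begin{proposition}\label{ineq}
Every pseudoeffective class on $\oM_{12,8}$ satisfies $27\tau\ge c$.
\end{proposition}

\begin{proof}
The inequality is clear for the boundary divisors, so let $\cD$ be any other irreducible divisor. The pencils of plane cubic tails cover $\Delta_{1,\emptyset}$. Intersecting with them gives $b_1\ge12b-a$.

Take a very general $(T,H)$, general points $p_1,\dots,p_8\in T$ and a general net $\Lambda\subset|H|$ through them. Let $Y$ be the blow-up of $T\times T$ along the diagonal, with exceptional divisor $\mathcal E$, and let $H_1,H_2$ be the two pull-backs of $H$. A point $(x,y)\in Y$ defines a subscheme of length two of $T$. All curves in $|H|$ are irreducible, and the general pencil in $\Lambda$ is a general pencil in $|H|$, hence a Lefschetz pencil. So outside a subset of codimension two of $Y$ the following hold. The subscheme lies on a unique $C\in\Lambda$, this curve has at most one node and no other singularity, the points $x,y,p_i$ are smooth on it, and $x,y$ differ from the $p_i$. Let $Y^\circ$ be this open set. Stabilising when $x=y$, and then gluing $x$ to $y$, we obtain a morphism $Y^\circ\to\Delta_\irr\subset\oM_{12,8}$.

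The pull-back of $\cO_\Lambda(1)$ to $Y^\circ$ is the determinant of the tautological bundle $H^{[2]}$, namely $h=H_1+H_2-\mathcal E$. A Lefschetz pencil in $|H|$ has $\lambda=12$ and $84$ nodal members, and the relative dualising sheaf of the family over $\Lambda$ is the restriction of $H\boxtimes\cO_\Lambda(1)$. Hence $\psi_x=H_1+h+\mathcal E$ and $\psi_y=H_2+h+\mathcal E$, and on $Y^\circ$
\[
\lambda=12h,\qquad\psi_i=h,\qquad\delta_{1,\emptyset}=\mathcal E,\qquad\delta_\irr=84h-\psi_x-\psi_y=82h-H_1-H_2-2\mathcal E .
\]
The other boundary classes pull back to zero. As the choices vary, the images of $Y^\circ$ cover a dense subset of $\Delta_\irr$. So $\cD$ pulls back to an effective divisor, of class
\[
(\tau+b)(H_1+H_2)-(\tau+b_1-2b)\,\mathcal E .
\]
The classes $H_1+H_2$ and $\mathcal E$ are the pull-backs of $H$ and $\epsilon$ under the double cover $Y\to T^{[2]}$. Therefore
\[
19(\tau+b)\ge6(\tau+b_1-2b)\ge6(\tau+10b-a).
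\]
This says that $13\tau\ge41b-6a=\frac12(c-\tau)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{rc}}

Here $\oM_{12,8}$ denotes the coarse space, and $\sigma\colon\widetilde M\to\oM_{12,8}$ is a resolution. The canonical class of $\oM_{12,8}$ has $a=13$, $b=2$ and $c=8$, so $\tau=0$. By Proposition \ref{ineq} it is not pseudoeffective. Neither is $K_{\widetilde M}$, so $\widetilde M$ is uniruled \cite{BDPP}.

Let $\varphi\colon\widetilde M\dashrightarrow Z$ be the maximal rationally connected fibration \cite[IV.5]{Ko}, with $Z$ projective. It is a proper morphism over a dense open subset of $Z$, its very general fibre $\widetilde F$ contains every rational curve that meets it, and $Z$ is not uniruled \cite{GHS}. Assume for a contradiction that $\dim Z>0$.

Since $\oM_{12,8}$ has quotient singularities, the fibres of $\sigma$ are rationally chain connected \cite{HMc}. So $\widetilde F=\sigma^{-1}(F)$, where $F=\sigma(\widetilde F)$. In particular, a divisor of $\oM_{12,8}$ meets the very general $F$ if and only if its strict transform dominates $Z$.

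\medskip\noindent\emph{Step 1: $F$ meets $\Delta_\irr$.} Suppose not. Each divisor $\Delta_{1,I}$ is covered by rational curves meeting $\Delta_\irr$, because $\oM_{1,k}$ is rational for $k\le9$. If it dominated $Z$, then $F$ would contain such a curve. So $F$ misses these divisors too. A rational curve in $F$ through a very general point thus maps onto a rational curve $L$ through a very general point of $\oM_{12}$, disjoint from $\Delta_0\cup\Delta_1$. Moriwaki's inequality \cite{Mo}, valid on curves not contained in the boundary, reads $(8g+4)\lambda\ge g\delta_0+\sum_{i\ge1}4i(g-i)\delta_i$. It gives
\[
K_{\oM_{12}}\cdot L=\Bigl(13\lambda-2\sum_{i\ge2}\delta_i\Bigr)\cdot L\ge0 .
\]
Outside $\Delta_1$ the singularities of $\oM_{12}$ are canonical \cite[\S2]{HM}. So the strict transform of $L$ in a resolution has non-negative canonical degree. This is impossible for a rational curve through a very general point.

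\medskip
Let $\cD\subset\oM_{12,8}$ be the closure of the preimage of a general very ample divisor of $Z$. It has no boundary component and is disjoint from the very general $F$. Let $\tau$ and $c$ refer to its class.

\medskip\noindent\emph{Step 2: $c\le0$.} Take a Lefschetz pencil in $|H|$ on $T$, mark ten of its base points and glue two of them. As in \cite{AB}, the resulting rational curves cover a dense subset of $\Delta_\irr$. They have $\lambda=12$, $\psi_i=1$ and $\delta_\irr=82$, and they miss the other boundary divisors. So their intersection number with $\cD$ is $\tau$. By Step 1, $F$ contains one of them. Hence $\tau=0$, and $c\le0$ by Proposition \ref{ineq}.

\medskip\noindent\emph{Step 3: $c>0$.} The map $\varphi$ does not factor through $\cM_{12}$, which is unirational. So $\cD$ dominates $\cM_{12}$. Let $C$ be a general curve of genus $12$. Average $\cD$ under the symmetric group, restrict it to the complement of the diagonals $\Delta_{ij}$ in $C^8$, and take the closure. We get a non-zero symmetric effective $\mathbb Q$-divisor, with no diagonal component, of class $\frac c8\sum K_i-d\sum_{i<j}\Delta_{ij}$ for some $d$. Here $K_i$ is the canonical class of the $i$-th factor. Intersect it with the curves $\{(x,p_2,\dots,p_8)\}_{x\in C}$ and $\{(x,x,p_3,\dots,p_8)\}_{x\in C}$, for general $p_i$. This gives
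\[
\tfrac{22}8c-7d>0,\qquad\tfrac{44}8c+10d\ge0,
\]
whence $c>0$.

\medskip
Steps 2 and 3 contradict each other. So $Z$ is a point and $\oM_{12,8}$ is rationally connected.\qed

\begin{thebibliography}{BDPP}\small

\bibitem[AB]{AB} D.~Agostini, I.~Barros, \emph{Pencils on surfaces with normal crossings and the Kodaira dimension of $\oM_{g,n}$}, Forum Math. Sigma 9 (2021); arXiv:2008.12826.

\bibitem[ACG]{ACG} E.~Arbarello, M.~Cornalba, P.~Griffiths, \emph{Geometry of algebraic curves II}, Springer, 2011.

\bibitem[BM]{BM} A.~Bayer, E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).

\bibitem[BDPP]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u aun, T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem[BV]{BV} A.~Bruno, A.~Verra, \emph{$\cM_{15}$ is rationally connected}, in: Projective varieties with unexpected properties, de Gruyter, 2005, 51--65.

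\bibitem[CR]{CR} M.-C.~Chang, Z.~Ran, \emph{Unirationality of the moduli spaces of curves of genus $11$, $13$ (and $12$)}, Invent. Math. 76 (1984).

\bibitem[CKL]{CKL} Y.~Cho, Y.~Kim, K.-S.~Lee, \emph{Ulrich bundles on intersections of two $4$-dimensional quadrics}, arXiv:1704.03352.

\bibitem[FJP]{FJP} G.~Farkas, D.~Jensen, S.~Payne, \emph{The non-abelian Brill--Noether divisor on $\oM_{13}$ and the Kodaira dimension of $\overline{\mathcal R}_{13}$}, arXiv:2110.09553.

\bibitem[FV]{FV} G.~Farkas, A.~Verra, \emph{The moduli space of curves of genus $16$ is uniruled}, arXiv:2610.12364.

\bibitem[GHS]{GHS} T.~Graber, J.~Harris, J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem[HMc]{HMc} C.~Hacon, J.~McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. 138 (2007).

\bibitem[HM]{HM} J.~Harris, D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982).

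\bibitem[KT]{KT} H.~Keneshlou, F.~Tanturri, \emph{On the unirationality of moduli spaces of pointed curves}, arXiv:2003.07888.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Lo]{Lo} A.~Logan, \emph{The Kodaira dimension of moduli spaces of curves with marked points}, Amer. J. Math. 125 (2003).

\bibitem[MM]{MM} S.~Mori, S.~Mukai, \emph{The uniruledness of the moduli space of curves of genus $11$}, in: Lecture Notes in Math. 1016, Springer, 1983.

\bibitem[Mo]{Mo} A.~Moriwaki, \emph{Relative Bogomolov's inequality and the cone of positive divisors on the moduli space of stable curves}, J. Amer. Math. Soc. 11 (1998).

\bibitem[No]{No} S.~Novario, \emph{Geometric description of $\langle2\rangle$-polarised Hilbert squares of generic K3 surfaces}, arXiv:2201.05074.

\bibitem[Ot]{Ot} G.~Ottaviani, \emph{Spinor bundles on quadrics}, Trans. Amer. Math. Soc. 307 (1988).

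\bibitem[Se]{Se} E.~Sernesi, \emph{Deformations of algebraic schemes}, Springer, 2006.

\bibitem[St]{St} S.~A.~Str\o mme, \emph{On parametrized rational curves in Grassmann varieties}, in: Lecture Notes in Math. 1266, Springer, 1987.

\bibitem[Ve]{Ve} A.~Verra, \emph{The unirationality of the moduli spaces of curves of genus $14$ or lower}, Compos. Math. 141 (2005), 1425--1444.

\end{thebibliography}
\end{document}
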